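\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\sign}{sign}

\title{Counting Klein-bottle leaves modulo 2\\ with a double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of Zhang's theorem on the deformation invariance of the parity of the number of Klein-bottle leaves in a taut foliation. The parity is identified with the monodromy of a double cover built from the holonomy. An example shows that the corresponding statement for torus leaves is false.
\end{abstract}

\section{Introduction}

Zhang proved in \cite{Z} that the Klein-bottle leaves of a taut foliation have a modulo 2 count which is invariant under deformations. In contrast, closed leaves of genus at least $2$ disappear after a generic perturbation \cite{BF}. Zhang's proof, which appears to be the only one in the literature, lifts the leaves to pseudo-holomorphic tori in a noncompact symplectic 4-manifold, and relies on Gromov compactness and equivariant transversality. This article gives a proof that uses only the basic properties of holonomy and of covering spaces.

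Let $Y$ be a closed smooth 3-manifold, orientable or not, and let $\mathcal L$ be a smooth cooriented foliation of $Y$ by surfaces. A \emph{closed transversal} is an embedded circle transverse to $\mathcal L$, oriented by the coorientation. One calls $\mathcal L$ \emph{taut} if every point lies on a closed transversal. A \emph{smooth family} of foliations is given by $\mathcal L_s=\ker\lambda_s$, where $\lambda_s$ is a smooth family of nowhere zero 1-forms which define the coorientations.\footnote{The compactness of $Y$ and the continuity of the coorientations in $s$ are implicit in \cite{Z}. Without them one could change the count by moving a leaf onto a puncture, or by reversing a coorientation.} For a closed cooriented surface $K\subset Y$, write $PD[K]\in H^1(Y;\mathbb Z)$ for the class whose value on a loop is its intersection number with $K$.

\begin{Definition}
Let $A\in H^1(Y;\mathbb Z)$. A closed leaf $K$ is in the class $A$ when $PD[K]=A$, and it is nondegenerate when its linear holonomy $\pi_1(K)\to\mathbb R_{>0}$ is non-trivial. A foliation is $A$-admissible when all its Klein-bottle leaves in the class $A$ are nondegenerate.
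\end{Definition}

\begin{Theorem}[Zhang \cite{Z}]\label{thm:main}
Let $\mathcal L_s$, $s\in[0,1]$, be a smooth family of cooriented taut foliations on $Y$, and let $A\in H^1(Y;\mathbb Z)$. If $\mathcal L_0$ and $\mathcal L_1$ are $A$-admissible, then their numbers $n_0$ and $n_1$ of Klein-bottle leaves in the class $A$ are finite, and $n_0\equiv n_1\pmod 2$.
\end{Theorem}

The idea is the following. The Klein bottle has fundamental group $\langle a,b\mid a^2=b^2\rangle$, and an increasing map of an interval has the same fixed points as its square. Hence the Klein-bottle leaves near a given one are cut out by a single equation $h(x)-x=0$, where $h$ is the holonomy along the central element $a^2$. The signs of the functions $h(x)-x$ define a double cover of $[0,1]\times Y$, in the way that a divisor defines a line bundle. Its monodromy along a loop $\{i\}\times\gamma$ is $(-1)^{n_iA(\gamma)}$, and this cannot depend on $i$.

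Several ingredients have classical sources. Treating a deformation as one foliation of a product, and studying its holonomy, follows Bonatti and Haefliger \cite{BH}. Part 2 of lemma \ref{lem:graph} is the argument of Reeb's stability theorem \cite{R}. Lemma \ref{lem:closed} is a parametrized relative of Haefliger's theorem on limits of compact leaves \cite{Ha}. Central elements were used to prove the persistence of compact leaves by Hirsch \cite{Hi}, and index arguments by Langevin and Rosenberg \cite{LR}. The primitivity of $A$ is also used in \cite{Z}. None of these results is assumed below.

Sections \ref{sec:leaves} and \ref{sec:cover} construct the double cover, and section \ref{sec:proof} deduces theorem \ref{thm:main}. Section \ref{sec:example}, which is not needed for the proof, answers in the negative the question about torus leaves raised in \cite{Z}.

\section{Closed leaves in a family of foliations}\label{sec:leaves}

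Reparametrize the family to be constant near $s=0$ and $s=1$, and extend it to all $s\in\mathbb R$. The surfaces $\{s\}\times L$, where $L$ is a leaf of $\mathcal L_s$, form a smooth foliation of $X=\mathbb R\times Y$. Write $L_w$ for the leaf through $w\in X$; it will also be regarded as a surface in $Y$. Flow boxes in $X$ are taken with transverse coordinates $(s,x)$, where $s$ is the parameter of the family and $x$ increases in the direction of the coorientation. Thus the plaques of a flow box are labelled by pairs $(s,x)$.

Recall the construction of holonomy (see for example \cite[chapter IV]{CL}). Fix a flow box in which $w$ lies on the plaque $(s_0,0)$. Throughout, $v$ denotes a point near $w$, and $(s,x)$ denotes its plaque. A path $c$ in $L_w$ starting at $w$ can be covered by a chain of flow boxes. Following the plaques of this chain, one continues $c$ to a nearby path in $L_v$ starting at $v$. If $c$ is a loop, the continued path ends on a plaque $(s,h^c_s(x))$ of the initial flow box. The holonomy $h^c_s(x)$ is smooth in $(s,x)$ and strictly increasing in $x$, and $(h^c_{s_0})'(0)$ is the linear holonomy of $\mathcal L_{s_0}$ along $c$. When $h^c_s(x)=x$, the continued path closes up within the plaque of $v$ and gives an element
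$$c_v\in\pi_1(L_v,v).$$
For $v$ sufficiently close to $w$, both $h^c_s(x)$ and $c_v$ are unchanged by a change of the chain or by a based homotopy of $c$. Indeed, two chains have a common refinement, and a homotopy can also be continued to the nearby leaves. Products of loops give compositions of holonomies and products of continued loops.

Two observations will be used repeatedly. First, if $h$ is strictly increasing and $h(x)\neq x$, then $x,h(x),h^2(x),\dots$ is strictly monotone as long as it is defined. Second, a closed transversal $\gamma$ of $\mathcal L_{s_0}$ is a closed transversal of $\mathcal L_s$ for all $s$ near $s_0$. Since all intersections are positive, every closed leaf $K$ of such an $\mathcal L_s$ in the class $A$ satisfies
\begin{equation}\label{eqn:count}
\#(K\cap\gamma)=A(\gamma).
\end{equation}

\begin{Lemma}\label{lem:graph}
Suppose $K=L_w$ is a closed leaf. Let $c_1,\dots,c_k$ be the edges of a cell decomposition of $K$ with one vertex $w$ and one 2-cell. The following statements hold for all $v$ sufficiently close to $w$.
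\begin{enumerate}
\item If $L_v$ is a closed leaf in the class $A$, then $h^{c_j}_s(x)=x$ for every $j$.
\item If $h^{c_j}_s(x)=x$ for every $j$, then there is a diffeomorphism $K\to L_v$ inducing $c_j\mapsto (c_j)_v$ on fundamental groups, and $PD[L_v]=PD[K]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $w=(s_0,p)$. For part 1, take a closed transversal $\gamma$ of $\mathcal L_{s_0}$ through $p$, and let $N=|A(\gamma)|$ and $h=h^{c_j}_s$. For $v$ close to $w$, the points $x,h(x),\dots,h^N(x)$ are defined, and are so close to $0$ that their plaques all meet $\gamma$. These plaques lie in $L_v$. If $h(x)\neq x$ they are distinct, which contradicts \eqref{eqn:count}.

For part 2, take a tubular neighborhood $K\times[-1,1]\subset Y$ whose fibers are positively transverse to $\mathcal L_s$ for all $s$ near $s_0$. Let $q$ be the point near $p$ where the plaque of $v$ meets the fiber over $p$. Let $D\to K$ be the characteristic map of the 2-cell, and choose a point of $\partial D$ over $p$. For $v$ close to $w$, this map lifts along the fibers to a map $D\to L_v$ sending the chosen point to $q$: one lifts the segments issuing from that point, using the compactness of the disk $D$.

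By hypothesis, the lift of each $c_j$ starting at $q$ ends at $q$. Therefore all the vertices of $\partial D$ are sent to $q$, and by uniqueness of path lifting, sides of $D$ that are identified in $K$ have the same lift. So the lift descends to a section of $K\times[-1,1]\to K$ with image in $L_v$. The image is compact and open in $L_v$, hence is all of $L_v$. This section is the desired diffeomorphism. It is isotopic to the zero section as a cooriented surface, so $PD[L_v]=PD[K]$.
\end{proof}

Define
$$Z=\{w\in X: L_w\text{ is a Klein bottle in the class }A\}.$$

\begin{Lemma}\label{lem:closed}
The set $Z$ is closed in $X$.
\end{Lemma}

\begin{proof}
Suppose $v_n\in Z$ converges to $w=(s_0,p)$, and let $\gamma$ be any closed transversal of $\mathcal L_{s_0}$. Given $m$ distinct points of $L_w\cap\gamma$, join $w$ to each of them by a path in $L_w$. Continuing these paths shows that $L_{v_n}$ meets $\gamma$ in at least $m$ points for large $n$. By \eqref{eqn:count}, $m\le A(\gamma)$. Thus $L_w$ meets every closed transversal in a finite set.

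Cover $Y$ by finitely many compact flow boxes of $\mathcal L_{s_0}$. If $L_w$ were not compact, it would contain infinitely many plaques of one of them. These would accumulate on some plaque, and a closed transversal through an interior point of that plaque would meet $L_w$ infinitely often. Hence $L_w$ is compact. By the two parts of lemma \ref{lem:graph}, for large $n$ it is diffeomorphic to $L_{v_n}$ and has the same class. Therefore $w\in Z$.
\end{proof}

\section{A double cover}\label{sec:cover}

Let $w\in Z$. The Klein bottle $L_w$ is obtained from a square with boundary word $aab^{-1}b^{-1}$, with its single vertex at $w$, so
$$\pi_1(L_w,w)=\langle a,b\mid a^2=b^2\rangle.$$
The element $a^2$ is central and has infinite order, and the quotient by it is $\mathbb Z/2*\mathbb Z/2$, which has trivial center. Therefore the center of $\pi_1(L_w,w)$ is infinite cyclic. Let $E_w$ be the set of its two generators $a^{\pm2}$.

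\begin{Lemma}\label{lem:equation}
Let $w\in Z$ and $z\in E_w$. For all $v$ sufficiently close to $w$,
$$v\in Z\iff h^z_s(x)=x,$$
and in that case $z_v\in E_v$. If $L_w$ is nondegenerate, then $(h^z_{s_0})'(0)\neq1$.
\end{Lemma}

\begin{proof}
Inverting $a$ and $b$ if necessary, one has $z=a^2=b^2$. Thus
$$h^z_s=h^a_s\circ h^a_s=h^b_s\circ h^b_s$$
near $(s_0,0)$. Since the maps are increasing, $h^z_s$ fixes $x$ if and only if both $h^a_s$ and $h^b_s$ do. By lemma \ref{lem:graph}, this happens if and only if $v\in Z$. In that case $z_v$ is the image of $z$ under an isomorphism of fundamental groups, so it generates the center. Finally, if $(h^z_{s_0})'(0)=1$, then the positive numbers $(h^a_{s_0})'(0)$ and $(h^b_{s_0})'(0)$ have square $1$, so the linear holonomy is trivial.
\end{proof}

For $w\notin Z$, let $E_w=\{+1,-1\}$. Then $E=\coprod_{w\in X}E_w$ has two elements over each point of $X$. Every element $e\in E_w$ extends to a local section $\sigma_e$ of $E\to X$ as follows. If $w\notin Z$, let $\sigma_e$ be the constant $e$ on $X\setminus Z$, which is open by lemma \ref{lem:closed}. If $w\in Z$ and $z\in E_w$, define on a small open neighborhood of $w$
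\begin{equation}\label{eqn:section}
\sigma_z(v)=
\begin{cases}
\sign\big(h^z_s(x)-x\big)&\text{if }v\notin Z,\\
z_v&\text{if }v\in Z.
\end{cases}
\end{equation}
By lemma \ref{lem:equation}, $\sigma_z(v)\in E_v$ in both cases.

\begin{Lemma}\label{lem:cover}
There is a topology on $E$ for which $E\to X$ is a double cover and the sections $\sigma_e$ are continuous.
\end{Lemma}

\begin{proof}
The two sections through $E_w$ are disjoint over a small neighborhood $U_w$ of $w$. This is clear for $w\notin Z$. For $w\in Z$ it holds because $h^z_s$ and its inverse move a non-fixed point in opposite directions, and because $(z^{-1})_v=(z_v)^{-1}\neq z_v$. These sections therefore give a bijection $U_w\times E_w\to E|_{U_w}$.

It remains to check that the transitions between these trivializations are locally constant. It suffices to show that if $\sigma_e(v)=e'$, then $\sigma_e=\sigma_{e'}$ near $v$. For $v\notin Z$, this holds because the sign of a nonzero continuous function is locally constant. For $v\in Z$, one has $e=z$ and $e'=z_v$. The chain of flow boxes used for $z$ also covers $z_v$, and with this chain the two sections are given by the same formula \eqref{eqn:section}. Other choices of flow boxes give the same germ at $v$, since changes of transverse coordinates are increasing in $x$.
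\end{proof}

\section{Proof of theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $i\in\{0,1\}$ and $Z_i=Z\cap(\{i\}\times Y)$. For $w\in Z_i$ and $z\in E_w$, admissibility and lemma \ref{lem:equation} show that $h^z_i(x)-x$ has a simple zero at $x=0$. Hence near $w$ the set $Z_i$ is a single plaque, and $\sigma_z$ has opposite signs on the two sides of this plaque in $\{i\}\times Y$. Since $Z_i$ is compact by lemma \ref{lem:closed}, the number $n_i$ is finite.

If $n_0=n_1=0$ there is nothing more to prove. Otherwise $A=PD[K]$ for some closed leaf $K$. A closed transversal through $K$ has positive intersection number with it, so the two sides of $K$ can be joined in $Y\setminus K$. This gives a loop $\gamma$ in $Y$ with $A(\gamma)=1$. Perturb $\gamma$ so that $\{i\}\times\gamma$ is transverse to $Z_i$ in $\{i\}\times Y$, for $i=0,1$.

Now lift $\{i\}\times\gamma$ to a path in the double cover $E$ of lemma \ref{lem:cover}, starting over a point outside $Z_i$. Away from $Z_i$ the lift is a locally constant sign. Near a crossing with $Z_i$ it agrees with one of the sections $\sigma_z$, so the sign changes at every crossing. Each of the $n_i$ leaves in $Z_i$ is crossed an odd number of times, because $A(\gamma)=1$. Therefore the monodromy of $E$ along $\{i\}\times\gamma$ is $(-1)^{n_i}$. The loops $\{0\}\times\gamma$ and $\{1\}\times\gamma$ are freely homotopic in $X$, hence $(-1)^{n_0}=(-1)^{n_1}$.
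\end{proof}

\section{An example}\label{sec:example}

The proof depends on the preferred pair of elements $a^{\pm2}$, which has no counterpart in the fundamental group of a torus. The introduction of the 2017 arXiv version of \cite{Z} asks whether theorem \ref{thm:main} nevertheless holds for the torus leaves of oriented foliations in a fixed homology class. The standard construction of spinning a foliation along a torus shows that it does not.

\begin{Proposition}
There is a smooth family of cooriented taut foliations on a closed oriented 3-manifold such that each of the two end foliations has exactly one closed leaf, and these two leaves are nondegenerate tori with linearly independent homology classes.
\end{Proposition}

\begin{proof}
Let $\Sigma$ be an oriented sphere with four holes, and let $\phi_j\in\mathbb R/\mathbb Z$ be a positive coordinate on its boundary circle $C_j$. Choose a closed 1-form $\eta$ on $\Sigma$ equal to $d\phi_1,d\phi_2,-d\phi_3,-d\phi_4$ near $C_1,\dots,C_4$ respectively. Let $M=\Sigma\times S^1$, with fiber coordinate $\theta$. Take two copies $N_\pm$ of $T^2\times[-1,1]$, with coordinates $(y_1,y_2,t)$ and middle tori $T_\pm=\{t=0\}$. Attach the end $t=-1$ of $N_+$ to $C_1\times S^1$ by $(y_1,y_2)=(\theta,\phi_1)$, and the end $t=1$ to $C_2\times S^1$ by $(y_1,y_2)=(\phi_2,\theta)$. Attach $N_-$ in the same way using $C_3$ and $C_4$. The result is a closed orientable manifold.

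Let $\chi,\rho\ge0$ be smooth functions of $t$, with $\chi=0$ and $\rho=1$ near $t=\pm1$. Require that $\chi(0)=1$, and that $\rho$ vanish only at $0$, to infinite order. For $r\in[-1,1]$, define
$$
\lambda_r=
\begin{cases}
d\theta+r\eta&\text{on }M,\\
\chi\,dt+\rho\,(dy_1\pm r\,dy_2)&\text{on }N_\pm\cap\{t\le0\},\\
\chi\,dt+\rho\,(dy_2\pm r\,dy_1)&\text{on }N_\pm\cap\{t\ge0\}.
\end{cases}
$$
Prolong this path beyond $r=1$, keeping it fixed on $M$, by the forms
\begin{align*}
&\chi\,dt+(\rho+\epsilon\chi)(dy_1+dy_2)&&\text{on }N_+,\\
&\chi\,dt+(\sign(t)\rho+\epsilon t\chi)(dy_2-dy_1)&&\text{on }N_-,
\end{align*}
where $\epsilon$ runs from $0$ to $1$. Prolong it beyond $r=-1$ by the same formulas with $N_+$ and $N_-$ exchanged, and reparametrize the whole path to be smooth. All these forms are nowhere zero and integrable: they are closed on $M$, and on each half of $N_\pm$ they equal $\chi(t)\,dt+f(t)\alpha$, where $\alpha$ is a nonzero constant form on $T^2$ and $f(t)\ne0$ for $t\neq0$.

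A leaf that meets a region $T^2\times I$, where $I$ is an interval on which $f\neq0$, reaches every level $t\in I$. Thus every leaf other than $T_\pm$ meets $M$. There it is transverse to the circle fibers, so it projects onto $\Sigma$ and enters both $N_+$ and $N_-$. It then accumulates on whichever of $T_\pm$ is a leaf. It follows that the only closed leaf is $T_-$ at one end of the path and $T_+$ at the other. Both are nondegenerate, since $f'(0)=1$ for each of them.

For tautness it suffices to find a transverse loop through every leaf, since such a loop can be slid along the leaf to any given point and then made embedded. The circle fibers do this for the leaves meeting $M$. On $N_\pm$, let $\lambda^\sharp$ be the vector field dual to the defining form in the flat metric. A flow line of $\partial_t+\lambda^\sharp$ is positively transverse and runs from $t=-1$ to $t=1$. Close it up by a path in $M$, made positively transverse by winding sufficiently fast around the fibers, and smooth the corners. The resulting loop meets $T_\pm$ once and misses $T_\mp$. This proves tautness, and also shows that $[T_+]$ and $[T_-]$ are linearly independent.
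\end{proof}

In this family, the number of torus leaves in the class $[T_+]$ is $1$ at one end and $0$ at the other.

\begin{thebibliography}{9}

\bibitem{BF}
C. Bonatti and S. Firmo, \emph{Feuilles compactes d'un feuilletage g\'en\'erique en codimension 1}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 407--462.

\bibitem{BH}
C. Bonatti and A. Haefliger, \emph{D\'eformations de feuilletages}, Topology \textbf{29} (1990), 205--229.

\bibitem{CL}
C. Camacho and A. Lins Neto, \emph{Geometric theory of foliations}, Birkh\"auser, Boston, 1985.

\bibitem{Ha}
A. Haefliger, \emph{Vari\'et\'es feuillet\'ees}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{16} (1962), 367--397.

\bibitem{Hi}
M. W. Hirsch, \emph{Stability of compact leaves of foliations}, Dynamical systems (Salvador, 1971), Academic Press, New York, 1973, 135--153.

\bibitem{LR}
R. Langevin and H. Rosenberg, \emph{Integrable perturbations of fibrations and a theorem of Seifert}, Lecture Notes in Math. \textbf{652}, Springer, 1978, 122--127.

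\bibitem{R}
G. Reeb, \emph{Sur certaines propri\'et\'es topologiques des vari\'et\'es feuillet\'ees}, Actualit\'es Sci. Ind. \textbf{1183}, Hermann, Paris, 1952.

\bibitem{Z}
B. Zhang, \emph{Modulo 2 counting of Klein-bottle leaves in smooth taut foliations}, Algebr. Geom. Topol. \textbf{18} (2018), 2701--2727; arXiv:1701.02084.

\end{thebibliography}

\end{document}
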